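\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\calW}{\mathcal{W}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\title[The Bihan--Sottile bound from Khovanskii's induction]
 {The Bihan--Sottile fewnomial bound\\ from Khovanskii's induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 We give a short proof of the theorem of Bihan and Sottile that $n$ polynomials
 in $n$ variables which together involve $n{+}k{+}1$ monomials have fewer than
 $\frac{e^2+3}{4}\,2^{\binom{k}{2}}n^k$ non-degenerate positive common zeroes.
 We stop Khovanskii's induction after $k$ steps rather than $n{+}k$.
 The unbounded components of its auxiliary curves are counted on the walls of a
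 prism, chosen so that each wall carries a system to which the induction applies.
 The proof needs no Gale duality, and the exponents are arbitrary real vectors
 throughout.
\end{abstract}
\maketitle

%
\section*{Introduction}
%

By a theorem of Kouchnirenko~\cite{Ko75}, the number of solutions in
$(\C^\times)^n$ to a general system of $n$ Laurent polynomials with prescribed
monomials is a volume, and it grows with the exponents.
Positive solutions behave differently.
Khovanskii~\cite{Kh80} discovered that if the system involves $n{+}k{+}1$
monomials then, whatever their exponents, at most
\[
   2^{\binom{n+k}{2}}(n+1)^{n+k}
\]
of its non-degenerate solutions lie in the positive orthant $\R^n_>$.
His proof writes the $n{+}k$ non-constant monomials as exponentials and removes
them one at a time with a form of Rolle's Theorem.
Accounts of it may be found in~\cite[\S4.1]{BR90}, \cite{So11}, and~\cite{LN26}.

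Bihan and Sottile~\cite{BS07} lowered this bound to
$\frac{e^2+3}{4}2^{\binom{k}{2}}n^k$, which takes the case $n=k=2$ from $5184$
down to $20$.
They did so by a different method.
We show that Khovanskii's induction, suitably arranged, is enough.
It gives their theorem in the following form, which is contained in
Theorem~\ref{T:final}.\medskip

\noindent{\bf Theorem.}
{\em
 Suppose that $n$ real polynomials in $n$ variables, with real exponents,
 together involve $n{+}k{+}1$ monomials.
 Then the number of their non-degenerate common zeroes in $\R^n_>$ is at most
 \[
   \prod_{j=0}^{k-1}\Bigl(2^j(n-1)+\frac{n+3}{2}\Bigr)
   \ <\ \frac{e^2+3}{4}\,2^{\binom{k}{2}}n^k\,.\leqno{(*)}
 \]}\medskip

Our contribution is the proof, as sharper bounds are known.
Wang and Wang~\cite{WW26} replace $\frac{e^2+3}{4}$ by $\frac32$ for $n\geq 2$,
using a determinantal resolution and a computation with Chern classes, and they
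show that the true maximum for $n=k=2$ is $8$.
They and, independently, Bihan~\cite{Bi26b} also construct systems with
$\binom{n+k}{n}$ positive solutions.\smallskip

The proof in~\cite{BS07} passes to a Gale dual system on a polyhedron, makes the
exponents rational and generic, and expands a sequence of iterated Jacobians.
Its most delicate step is to determine how certain curves approach the faces of
the polyhedron, in every codimension.
The faces must then be counted and their contributions summed.
The recent treatments~\cite{Bi26a,WW26} retain both Gale duality and this analysis
at the boundary.

We do without these steps.
Take $n$ of the monomials as coordinates, $e^{x_1},\dotsc,e^{x_n}$.
They need never be removed, since B\'ezout's Theorem applies once the other $k$
are gone.
Each removal produces a curve whose unbounded components have to be counted, and
we count them where they cross the $n{+}1$ hyperplanes
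\[
   x_1=R\,,\quad x_2-x_1=R\,,\quad\dotsc\,,\quad x_n-x_{n-1}=R\,,\quad -x_n=R\,.
\]
These equations are linear both in the $x_i$ and in the $e^{x_i}$.
The crossing points therefore solve systems covered by the induction hypothesis,
and no local study of the ends of the curve is required.
The result is a two-term recursion, Lemma~\ref{L:recursion}, from which the
product in~$(*)$ is read off.

This way of closing the induction is what we believe to be new.
Trading an exponential for a variable and a Jacobian is Khovanskii's idea, and
Bihan and Sottile showed that $k$ Jacobians suffice.
Our Jacobians have degrees $2^j(n{-}1)+1$, in place of the $2^jn$ of~\cite{BS07}.
These smaller degrees appear in~\cite[\S4.2]{WW26}, where they are credited to
Lai, Du, Duan, and Fang, and where, as here, a monomial that has been freed may
become negative.
Lotz and Natarajan~\cite{LN26} also carry through their induction the number of
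variables on which the transcendental functions depend.\medskip

Section~1 fixes terminology and lists the textbook results that we use.
In Section~2 we introduce the class of systems on which the induction runs, and in
Section~3 we bound their numbers of solutions.

%
\section{Polynomial systems and non-degenerate solutions}
%

Let $\calW\subset\R^n$ consist of $n{+}k{+}1$ vectors, where $n\geq1$.
A {\it system with support $\calW$} consists of $n$ equations on $\R^n_>$, each
setting to zero a real linear combination of the monomials
$z^w=z_1^{w^{(1)}}\dotsb z_n^{w^{(n)}}$ for $w\in\calW$.
After dividing by one monomial, we have $\calW=\{0,w_1,\dotsc,w_{n+k}\}$.

A solution to $m$ smooth equations in $m$ variables is {\it non-degenerate} if
their Jacobian determinant does not vanish there.
By the Implicit Function Theorem, any finite set of non-degenerate solutions
persists, moving only slightly, under a small change in the coefficients of the
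equations.

If $\calW$ lies in a hyperplane, then the polynomials are constant along a
direction in the coordinates $\log z_i$, and every solution is degenerate.
So we assume that $w_1,\dotsc,w_n$ is a basis of $\R^n$, which makes
$z^{w_1},\dotsc,z^{w_n}$ coordinates on $\R^n_>$.
When $k=0$ the system is linear in these coordinates and has at most one
non-degenerate solution, as $(*)$ asserts.
We therefore consider only supports with $k\geq1$.

Besides calculus, we use three classical facts.\medskip

\noindent{\bf B\'ezout's Theorem}~\cite[Lemma 11.5.1]{BCR}.
{\em Real polynomials of degrees at most $d_1,\dotsc,d_m$ in $m$ variables have at
most $d_1\dotsb d_m$ non-degenerate common zeroes in $\R^m$.}\medskip

\noindent{\bf Sard's Theorem}~\cite[\S\S2--3]{Mi65}.
{\em Almost every point of\/ $\R^m$ is a regular value of a given smooth map from a
manifold to $\R^m$.}\medskip

\noindent{\bf The resultant}~\cite[Ch.~3, Theorem 2.3]{CLO}.
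{\em For $r$ forms of given positive degrees in $r$ variables, there is a non-zero
polynomial in their coefficients that vanishes whenever the forms have a common
zero other than the origin.}

%
\section{Exponential systems}
%

Let $x\in\R^p$ and $y\in\R^q$ be variables, with $p,q\geq 0$ and $m:=p+q\geq 1$.
Let $d=(d_1,\dotsc,d_m)$ be a list of positive integers and let $k\geq0$.
An {\it exponential system of format $(p,k;d)$} is a system on $\R^m$ of the form
\begin{equation}\label{Eq:system}
  P_i\bigl(e^{x_1},\dotsc,e^{x_p},\ y_1,\dotsc,y_q,\
           e^{a_1\cdot x},\dotsc,e^{a_k\cdot x}\bigr)\ =\ 0
  \qquad\mbox{for}\quad i=1,\dotsc,m\,,
\end{equation}
where $P_i$ is an ordinary real polynomial of total degree at most $d_i$.
The vectors $a_1,\dotsc,a_k\in\R^p$ are arbitrary.
Let $X(p,k;d)$ be the supremum of the number of non-degenerate solutions over all
systems of this format.

If $k=0$ or $p=0$, then~\eqref{Eq:system} is an ordinary polynomial system in the
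coordinates $e^{x_1},\dotsc,e^{x_p},y_1,\dotsc,y_q$.
By B\'ezout's Theorem,
\begin{equation}\label{Eq:Bezout}
  X(p,k;d)\ \leq\ d_1\dotsb d_m\qquad\mbox{if $k=0$ or $p=0$.}
\end{equation}

We return to the support $\calW$.
Following~\cite{BS07}, define $n(\calW)$ so that exactly $n(\calW)+k$ of the
vectors $w_1,\dotsc,w_{n+k}$ have a non-zero coefficient in some linear relation
among them.

\begin{lemma}\label{L:reduction}
 Set $p:=n(\calW)$.
 Then $1\leq p\leq n$, and a system with support $\calW$ has at most
 $X(p,k;1,\dotsc,1)$ non-degenerate positive solutions, where the list has $n$
 entries.
\end{lemma}

\begin{proof}
 The expressions for $w_{n+1},\dotsc,w_{n+k}$ in terms of $w_1,\dotsc,w_n$ give a
 basis of the linear relations.
 So exactly $p$ of $w_1,\dotsc,w_n$ appear in them, say the first $p$, and $p\geq1$
 because $w_{n+1}\neq 0$.
 Write $w_{n+j}=a_{j,1}w_1+\dotsb+a_{j,p}w_p$.
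 The functions
 \[
   x_i:=\log z^{w_i}\quad(1\leq i\leq p)\,,\qquad
   y_i:=z^{w_{p+i}}\quad(1\leq i\leq n-p)
 \]
 map $\R^n_>$ diffeomorphically onto an open subset of $\R^n$, and
 $z^{w_{n+j}}=e^{a_j\cdot x}$.
 In these coordinates the system has the form~\eqref{Eq:system} with every
 $d_i=1$.
\end{proof}

%
\section{Upper bounds for exponential systems}
%

To a format $(p,k;d)$ we attach the number
\[
   D\ :=\ p+\sum_{i=1}^m (d_i-1)\,,
\]
which will bound the degree of a Jacobian.

\begin{thm}\label{T:exponential}
 If $p\geq 1$, then
 \[
   X(p,k;d)\ \leq\ d_1\dotsb d_m\,
     \prod_{j=0}^{k-1}\Bigl(2^j(D-1)+\frac{p+3}{2}\Bigr)\,.
 \]
\end{thm}

We first deduce the general form~\cite[Theorem 3.2]{BS07} of the Bihan--Sottile
bound.
It implies the theorem of the Introduction, as $n(\calW)\leq n$.

\begin{thm}\label{T:final}
 A system with support $\calW$ has at most $B_k(n(\calW))$ non-degenerate positive
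 solutions, where for every $p\geq 1$,
 \[
   B_k(p)\ :=\ \prod_{j=0}^{k-1}\Bigl(2^j(p-1)+\frac{p+3}{2}\Bigr)
   \ <\ \frac{e^2+3}{4}\,2^{\binom{k}{2}}p^k\,.
 \]
\end{thm}

\begin{proof}
 When every $d_i$ is $1$ we have $D=p$, so the first assertion follows from
 Lemma~\ref{L:reduction} and Theorem~\ref{T:exponential}.
 For the inequality, write $B_k(p)=b_0\dotsb b_{k-1}\cdot2^{\binom{k}{2}}p^k$, where
 \[
    b_j\ :=\ 1+\frac{1}{2^{j+1}}-\frac{1}{p}\Bigl(1-\frac{3}{2^{j+1}}\Bigr)\,.
 \]
 Then $b_0=\frac{3p+1}{2p}\leq 2$ and $b_0b_1=2-\frac{(p-1)^2}{8p^2}\leq 2$, while
 $b_j<\exp(2^{-j-1})$ for $j\geq2$.
 Hence $b_0\dotsb b_{k-1}<2e^{1/4}<2.57<\frac{e^2+3}{4}$.
\end{proof}

Theorem~\ref{T:exponential} rests on the following recursion, in which $d,D$ denotes
the list $d$ with $D$ appended.

\begin{lemma}\label{L:recursion}
 If $p,k\geq 1$, then
 \[
   X(p,k;d)\ \leq\ X(p,k{-}1;d,D)\ +\ \frac{p+1}{2}\,X(p{-}1,k{-}1;d)\,.
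 \]
\end{lemma}

\begin{proof}[Proof of Theorem~$\ref{T:exponential}$]
 We use induction on $k$, starting from~\eqref{Eq:Bezout}.
 Let $k\geq1$, and let $\Pi$ be the asserted bound with its factor for $j=0$ left
 out.
 Appending $D$ to $d$ doubles $D-1$, so the induction hypothesis gives
 $X(p,k{-}1;d,D)\leq D\,\Pi$.
 We also have $X(p{-}1,k{-}1;d)\leq\Pi$.
 This follows from~\eqref{Eq:Bezout} if $p=1$, and from the induction hypothesis if
 $p>1$, since lowering $p$ lowers $D$.
 Lemma~\ref{L:recursion} now gives $X(p,k;d)\leq(D+\frac{p+1}{2})\,\Pi$, and
 $D+\frac{p+1}{2}$ is the factor that was left out.
\end{proof}

%
\subsection{The Khovanskii--Rolle Theorem}
%
We need Khovanskii's version of Rolle's Theorem~\cite[Ch.~III]{Kh91} in a form that
produces non-degenerate solutions, and we include the standard argument.

Let $g\colon\R^{m+1}\to\R^m$ be a smooth map having $0$ as a regular value.
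Then $C:=g^{-1}(0)$ is a smooth curve which is closed in $\R^{m+1}$.
Each of its components is thus either a circle or a copy of $\R$ that leaves every
bounded set in both directions~\cite[Appendix]{Mi65}.
Let $h$ be a smooth function on $\R^{m+1}$, and let $\Gamma$ be the product of the
Jacobian determinant of $(g,h)$ with a positive smooth function.

\begin{thm}[Khovanskii--Rolle]\label{T:KR}
 Let $S$ be a finite set of non-degenerate solutions to $g=0$, $h=0$, and let
 $\flat$ be the number of unbounded components of $C$ that meet $S$.
 Then for some $\eta\in\R$ the system $g=0$, $\Gamma=\eta$ has at least
 $|S|-\flat$ non-degenerate solutions.
\end{thm}

\begin{proof}
 The points of $S$ cut out on $C$ a total of $|S|-\flat$ disjoint open arcs having
 both endpoints in $S$.
 Expanding the Jacobian determinant along its last row writes it as $dh(\xi)$,
 where the vector $\xi$ of cofactors is tangent to $C$ and is nowhere zero on $C$.
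 On each arc, $h$ vanishes at both endpoints and, by non-degeneracy, is not
 constant.
 So $dh(\xi)$, and with it $\Gamma$, takes both signs on the arc.
 Hence every $\eta$ near $0$ is a value of $\Gamma$ on each of these finitely many
 arcs.
 By Sard's Theorem we may choose such an $\eta$ to be a regular value of
 $\Gamma|_C$, and then all solutions to $g=0$, $\Gamma=\eta$ are non-degenerate.
\end{proof}

%
\subsection{Proof of Lemma~\ref{L:recursion}}
%
Let $S$ be a finite set of non-degenerate solutions to~\eqref{Eq:system}.
Replace the last exponential by a new variable $u\in\R$, and set
\begin{align*}
  g_i\ &:=\ P_i\bigl(e^{x_1},\dotsc,e^{x_p},\ y_1,\dotsc,y_q,\
           e^{a_1\cdot x},\dotsc,e^{a_{k-1}\cdot x},\ u\bigr)\,,\\
  h\ &:=\ u\,e^{-a_k\cdot x}-1\,.
\end{align*}
The zero set of $h$ is the graph of $e^{a_k\cdot x}$, and $dh$ never vanishes.
We may thus regard $S$ as a set of non-degenerate solutions to $g=0$, $h=0$ in
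$\R^{m+1}$.
Write $v:=(y,u)\in\R^{q+1}$.

With the convention that $x_0=x_{p+1}=0$, consider the prism
\[
   \Delta\ :=\ \{(x,v)\in\R^{m+1}\mid x_{j+1}-x_j\leq R\ \mbox{ for }\ j=0,\dotsc,p\}\,,
\]
where $R$ is so large that $S$ lies in the interior of $\Delta$.
Its boundary is contained in the $p{+}1$ hyperplanes $L_j:=\{x_{j+1}-x_j=R\}$.
On $\Delta$ the vector $x$ is bounded, as $-(p{+}1{-}j)R\leq x_j\leq jR$.\smallskip

\noindent{\it Two perturbations.}
Let $H_i(v)$ be the sum of those terms of $P_i$ that have degree exactly $d_i$ and
involve only the variables $v$.
Since $p\geq1$, there are $m\geq q+1$ of these forms in $q+1$ variables.
Perturbing their coefficients so that the resultant of the first $q+1$ is non-zero,
we arrange that
\begin{enumerate}
 \item[(a)] $H_1,\dotsc,H_m$ have no common zero other than $v=0$.
\end{enumerate}
By Sard's Theorem, a perturbation of the constant terms of the $P_i$ then ensures
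that
\begin{enumerate}
 \item[(b)] $0$ is a regular value of $g$ and of each restriction $g|_{L_j}$.
\end{enumerate}
This does not disturb (a), since every $d_i$ is positive.
Both perturbations preserve the format, and we take them so small that the points of
$S$ persist as distinct non-degenerate solutions in the interior of $\Delta$.
We keep the same notation for the perturbed objects, and let $C$ and $\flat$ be as
in Theorem~\ref{T:KR}.\smallskip

\noindent{\it The Jacobian.}
Let $\Gamma$ be $e^{a_k\cdot x}$ times the Jacobian determinant of $(g,h)$ with
respect to $(x,y,u)$.
It is the determinant with rows $dg_1,\dotsc,dg_m$ and
\[
   e^{a_k\cdot x}\,dh\ =\ (-a_{k,1}u,\dotsc,-a_{k,p}u,\ 0,\dotsc,0,\ 1)\,.
\]
Every entry is a polynomial in $e^{x_1},\dotsc,e^{x_p}$, $v$, and
$e^{a_1\cdot x},\dotsc,e^{a_{k-1}\cdot x}$.
If we put $d_{m+1}:=1$, then the entries of row $i$ have degree at most $d_i$ in the
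first $p$ columns and at most $d_i-1$ in the others.
So $\Gamma$ is such a polynomial of degree at most $p+\sum_i(d_i-1)=D$.
The system $g=0$, $\Gamma=\eta$ therefore has format $(p,k{-}1;d,D)$, and
Theorem~\ref{T:KR} gives
\begin{equation}\label{Eq:interior}
   |S|-\flat\ \leq\ X(p,k{-}1;d,D)\,.
\end{equation}

\noindent{\it The unbounded components.}
Since $x$ is bounded on $\Delta$, we have
\[
   g_i(x,v)\ =\ H_i(v)+O\bigl(\|v\|^{d_i-1}\bigr)
   \qquad\mbox{as $\|v\|\to\infty$ in $\Delta$.}
\]
If $\|v\|$ tended to infinity along a sequence in $C\cap\Delta$, then any limit point
of the unit vectors $v/\|v\|$ would be a common zero of the $H_i$, contrary to (a).
Thus $C\cap\Delta$ is bounded.
An unbounded component of $C$ through a point of $S$ must then leave $\Delta$ in both
directions from that point, so it contains at least two points of the boundary of
$\Delta$.
This shows that $2\flat\leq\sum_{j=0}^p|C\cap L_j|$.

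On $L_j$ we eliminate one of $x_1,\dotsc,x_p$, using $x_{j+1}=x_j+R$ if $j<p$ and
$x_p=-R$ if $j=p$.
Let $x'\in\R^{p-1}$ be the remaining ones.
The exponential of the eliminated variable becomes a constant or a constant multiple
of some $e^{x'_i}$, and each $e^{a_l\cdot x}$ becomes a constant multiple of
$e^{a'_l\cdot x'}$ for some $a'_l\in\R^{p-1}$.
Hence, in the coordinates $(x',v)$, the system $g|_{L_j}=0$ has format
$(p{-}1,k{-}1;d)$.
By (b) all of its solutions are non-degenerate, and so
\begin{equation}\label{Eq:walls}
   2\flat\ \leq\ (p+1)\,X(p{-}1,k{-}1;d)\,.
\end{equation}
As the system and the finite set $S$ were arbitrary, \eqref{Eq:interior}
and~\eqref{Eq:walls} prove the lemma.\qed

\begin{rem}
 The choice of walls matters.
 On a general hyperplane, the exponential of the eliminated variable would take the
 place of the one just removed, and $k$ would not decrease.
 A cube avoids this, but its $2p$ walls would lead to a constant larger than
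 $\frac{e^2+3}{4}$.
\end{rem}

%
\subsection{Concrete bounds for $n=1$ and for $k=2$}
%
In small cases it pays to use Lemma~\ref{L:recursion} directly.
When $p=1$ and every $d_i$ is $1$, we have $D=1$ and each step of the recursion adds
one.
This recovers the sharp bound $k+1$ of Descartes for a univariate polynomial with
$k+2$ terms.

For $k=2$ and $n\geq2$, one step of the recursion followed by
Theorem~\ref{T:exponential} bounds the number of non-degenerate positive solutions by
\[
   n\Bigl(2n-1+\frac{n+1}{2}\Bigr)+\frac{n+1}{2}\Bigl(n-1+\frac{n}{2}\Bigr)
   \ =\ \frac{13n^2-n-2}{4}\,.
\]
This is $12$ for $n=2$ and $28$ for $n=3$.
The special bound $2n^2+\lfloor\frac{(n+1)(n+3)}{2}\rfloor$ of~\cite{BS07} is $15$ and
$30$ in these cases, and it is the smaller of the two when $n\geq4$.

\end{document}
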